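\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Long exact sequences for arbitrary open subgroupoids\\
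and factors of \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G'$ be an open subgroupoid or a proper factor of an \'etale groupoid $\G$.
For regular pairs of totally disconnected groupoids, Matui showed that
the difference of the homology groups can be computed
on the set $S$ of units where $\G$ and $\G'$ differ.
We remove both assumptions.
To every pair we attach an \'etale groupoid $\K$ lying over $S$,
and we obtain a long exact sequence relating the homology groups of $\K$, $\G'$ and $\G$.
A stratification of $\K$ leads to a spectral sequence,
which reduces to Matui's theorems for regular pairs.
We show that in general no topology on $S$ itself can play the role of $\K$.
For amenable groupoids with finite-dimensional unit space,
$\K$ also computes relative $K$-theory.
As an application we determine the higher homology groups
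of cut-and-project groupoids with circular windows.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The homology of \'etale groupoids was defined by Crainic and Moerdijk \cite{CM}.
Since the work of Matui \cite{Ma12} it has been a basic invariant in topological dynamics,
closely tied to $K$-theory and to topological full groups.
One way to compute it is to compare a groupoid $\G$ with a simpler groupoid $\G'$.
In the \emph{subgroupoid situation} $\G'$ is an open subgroupoid of $\G$,
and in the \emph{factor groupoid situation} it is a proper quotient.
In both there are a map $H_*(\G')\to H_*(\G)$, relative groups $H_*(\G/\G')$,
and an invariant set $S$ of units, the \emph{singular set},
outside of which the two groupoids agree.

Matui \cite[Theorems 3.11 and 4.20]{Ma22} proved that
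the relative groups can be computed on $S$,
provided that the groupoids are Hausdorff and totally disconnected
and that the pair is \emph{regular}.
Under these assumptions $S$ has a finer, locally compact topology,
the restrictions of $\G$ and $\G'$ become a more tractable pair
of \'etale groupoids $\H$ and $\H'$, and $H_*(\G/\G')\cong H_*(\H/\H')$.
The notion of regularity and the pair $(\H,\H')$ come from
Putnam's excision theorem in $K$-theory \cite{Pu21}.
Deeley and Willett \cite[Section 7]{DW} extended Matui's result on regular inclusions
to Hausdorff groupoids that are not totally disconnected.
As far as we know, all excision theorems of this kind assume regularity.
This is a real restriction. For instance, regularity is not preserved by products.

Our aim is to treat all pairs.
Except where stated, we assume nothing about regularity, dimension,
or the Hausdorff property of the arrow space.
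The results are the following.
\begin{enumerate}
\item To every pair we attach an \'etale groupoid $\K$,
whose unit space maps onto $S$, such that $H_n(\G/\G')\cong H_{n-1}(\K)$.
Thus there is a long exact sequence
\[
\cdots\to H_n(\K)\to H_n(\G')\to H_n(\G)\to H_{n-1}(\K)\to\cdots
\]
(Theorems \ref{LESsub} and \ref{LESfactor}).
For a regular pair, $\K$ is the mapping cone of $(\H,\H')$.
\item Every pair has a \emph{depth} $d\leq\infty$, and it is regular if and only if $d\leq1$.
There are pairs $(\H_p,\H'_p)$, $0\leq p<d$, lying over $S$
and as tractable as Matui's: the subgroupoid is clopen, or the factor map is open.
If $d$ is finite, there is a spectral sequence
\[
E^1_{-p,m}=H_m(\H_p/\H'_p)\ \Longrightarrow\ H_{m-p}(\G/\G')
\]
(Theorem \ref{SS}). Its case $d=1$ contains both theorems of \cite{Ma22}.
\item For totally disconnected Hausdorff groupoids, and any $d\leq\infty$,
the relative chain complexes of the pairs $(\H_p,\H'_p)$
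form a resolution of that of $(\G,\G')$.
Its first map is an isomorphism if and only if the pair is regular
(Theorem \ref{resolution}).
\item One cannot simply delete the word ``regular'' from Matui's theorems.
In both situations there are pairs for which no choice of
a finer locally compact topology on $S$ gives the correct relative groups
(Proposition \ref{counter}).
\item For amenable Hausdorff groupoids with finite-dimensional unit space,
$C^*(\K)$ computes the relative $K$-theory (Theorem \ref{Ktheory}).
\end{enumerate}
We make no claim about convergence of the spectral sequence in infinite depth,
nor about $K$-theory without the hypotheses in (5).

A simple example shows the idea.
Let $\mathcal{R}$ be the groupoid of a Cantor minimal system and
let $\mathcal{R}_y$ be obtained by breaking the orbit of a point $y$.
Put $\G=\mathcal{R}\times\mathcal{R}$ and $\G'=\mathcal{R}_y\times\mathcal{R}_y$.
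A $\G$-orbit is a copy of $\Z^2$, and $\G'$ divides it into one, two or four pieces.
At $(y,y)$ we see four quadrants.
At nearby points we see, in a large bounded region,
only the vertical wall, only the horizontal wall, or no wall.
Thus four different partitions occur as limits at $(y,y)$,
whereas regularity allows only the finest and the coarsest.
We keep all four and order them by refinement.
The order complex of this poset is a square.
It is contractible because the poset has a greatest element,
and for this reason we can insert such complexes at all units
without changing the homology of $\G'$.
The resulting groupoid contains $\G$ as the closed part sitting on the coarsest partitions,
and $\K$ is what remains.
For a factor map we do the same with the limits of its fibres, ordered by inclusion.

Several ingredients have a history.
Closing up the fibres of a factor map in a hyperspace
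is a classical device in topological dynamics \cite{AG},
and our space of limit partitions is a relative of
Timmermann's Fell compactification \cite{Ti}.
Vassiliev \cite{Va} used order complexes of topological posets to resolve discriminants.
Spectral sequences for finite-to-one maps, built from fibre products, appear in \cite{GM}.
A different kind of resolution of ample groupoids is developed in \cite{LM}.
Putnam remarks in the introduction of \cite{Pu21} that, for amenable groupoids,
his results can probably be derived from Tu's theorem \cite{Tu};
our proof of (5) takes this route.

Section 2 fixes conventions and introduces order complexes.
Sections 3 and 4 construct $\K$ in the two situations.
Section 5 contains the spectral sequence and the resolution,
and Section 6 treats $K$-theory.
Section 7 gives the examples for (4),
and Section 8 applies the spectral sequence to cut-and-project groupoids.

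%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{\'Etale groupoids}

An \'etale groupoid is a second countable topological groupoid $\G$
whose unit space $\G^{(0)}$ is locally compact Hausdorff
and whose range map $r$ is a local homeomorphism.
The space $\G$ need not be Hausdorff.
We write $\G^x=r^{-1}(x)$, we write $\G|Y$ for the reduction to $Y\subset\G^{(0)}$,
and $\G^{(n)}$ is the space of composable strings $(g_1,\dots,g_n)$,
with the usual face maps $d_i$.

A $\G$-space is a second countable locally compact Hausdorff space $Y$
with a continuous anchor map $q:Y\to\G^{(0)}$ and a continuous action.
An action is continuous as soon as every open bisection acts continuously.
We put $Y_x=q^{-1}(x)$.
The transformation groupoid is
\[
\G\ltimes Y=\{(y,g)\in Y\times\G\mid q(y)=r(g)\},
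\]
where $(y,g)$ has range $y$ and source $g^{-1}y$.
We identify $(\G\ltimes Y)^{(n)}$ with the set of $(y,g_1,\dots,g_n)$ such that $q(y)=r(g_1)$.

\subsection{Homology groups}

We fix a discrete abelian group $A$ of coefficients and omit it from the notation.
For the sheaf theory used here see \cite{Br}.

Let $W$ be a space covered by locally compact Hausdorff open sets.
The sheaves of germs of $A$-valued Alexander--Spanier $p$-cochains on $W$, $p\geq0$,
form a resolution of $A$ that is $c$-soft on every Hausdorff open set.
Following \cite{CM}, let $\A^p(W)$ be the group of possibly discontinuous sections
generated by the extensions by zero of
compactly supported continuous sections over Hausdorff open sets.
If $W$ is Hausdorff, the complex $\A(W)$ computes
the compactly supported cohomology $H^*_c(W)$.

For open sets $V,V'\subset W$ the sequence
\begin{equation}\label{MV}
0\to\A(V\cap V')\to\A(V)\oplus\A(V')\to\A(V\cup V')\to0
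\end{equation}
is exact.
Indeed, by $c$-softness a compactly supported section over a Hausdorff open set
splits into a sum subordinate to any open cover of its support.
This gives surjectivity.
For exactness in the middle it suffices to show that
$u=u_1+\dots+u_m$, with $u_i\in\A^p(U_i)$ and $U_i$ Hausdorff,
belongs to $\A^p(V)$ if it vanishes outside $V$.
The support of $u_m$ in $U_m$ is covered by $V,U_1,\dots,U_{m-1}$.
Splitting $u_m$ accordingly and subtracting the part in $V$, we conclude by induction on $m$.

Local homeomorphisms act covariantly on $\A$, by summation over fibres.
For an \'etale groupoid $\G$, the groups $\A^p(\G^{(n)})$,
with the Alexander--Spanier differential and $\partial=\sum(-1)^id_{i*}$,
form a double complex.
Let $\C(\G)$ be its direct sum total complex, with $\A^p(\G^{(n)})$ in degree $n-p$.

\begin{definition}[{\cite[Section 3]{CM}, \cite[Section 1]{DW}}]
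The homology groups $H_n(\G)$, $n\in\Z$, are those of $\C(\G)$.
\end{definition}

Direct sums are the convention of \cite{DW};
in finite dimension this is the definition of \cite{CM}.
If $\G$ is Hausdorff and totally disconnected, then $H^p_c(\G^{(n)})=0$ for $p>0$.
So the Moore complex $\M(\G)=(C_c(\G^{(n)},A))_n$ used in \cite{Ma12,Ma22}
is a quasi-isomorphic subcomplex of $\C(\G)$.

An open subgroupoid $\G'\subset\G$ gives a chain map $\C(\G')\to\C(\G)$ by extension by zero.
A proper equivariant map $Y\to Y'$ of $\G$-spaces gives a chain map
$\C(\G\ltimes Y')\to\C(\G\ltimes Y)$ by pullback.
Restriction to a closed invariant subset is a special case.
Given a map $\kappa:\C(\G')\to\C(\G)$ of either kind,
we let $H_*(\G/\G')$ be the homology of its mapping cone.
In the settings of \cite{Ma22} the map on Moore complexes is injective,
and so these are the relative groups defined there.

\begin{lemma}\label{basic}
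Let $\G$ be an \'etale groupoid and let $Y$ be a $\G$-space.
\begin{enumerate}
\item If $O\subset\G^{(0)}$ is open and invariant, with complement $F$,
then restriction gives a quasi-isomorphism $\C(\G)/\C(\G|O)\to\C(\G|F)$.
\item If $q:Y\to\G^{(0)}$ is proper with contractible fibres,
then $q^*:\C(\G)\to\C(\G\ltimes Y)$ is a quasi-isomorphism.
\item Let $\G_1\subset\G_2$ be open subgroupoids of $\G\ltimes Y$, with $\G_1$ possibly empty.
Suppose that $H^*_c$ vanishes for every fibre of
$\G_2^{(n)}\setminus\G_1^{(n)}\to\G^{(n)}$ and every $n$.
Then $\C(\G_1)\to\C(\G_2)$ is a quasi-isomorphism.
\item $H_n(\G\times\R)\cong H_{n+1}(\G)$, where $\R$ is regarded as a space.
\end{enumerate}
\end{lemma}
\begin{proof}
The filtration of our total complexes by the simplicial degree $n$
is bounded below and exhaustive.
So in (1)--(3) it is enough to treat each $n$ separately.
Consider the same assertions for the parts lying over an open set $V\subset\G^{(n)}$.
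If $V$ is Hausdorff, (1) is the exact sequence of a closed subspace,
(2) is the Vietoris--Begle theorem,
and (3) follows from the exact sequence of a closed subspace and
the Leray spectral sequence with compact supports.
By \eqref{MV}, the five lemma and induction,
the assertions hold for finite unions of Hausdorff open sets.
Passing to the direct limit gives them for $V=\G^{(n)}$.

By (3), the homology of $\G\times[0,\infty)$ vanishes. Hence (1) implies (4).
\end{proof}

\subsection{Order complexes}

\begin{definition}\label{ordered}
An \emph{ordered $\G$-space} is a $\G$-space $L$ with proper anchor map $q$,
together with a partial order and a closed invariant subset $L_\bot$,
satisfying the following.
\begin{itemize}
\item The order is closed in $L\times L$, is preserved by the action,
and compares only points of the same fibre.
\item Every fibre $L_x$ has a greatest element $\top_x$.
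\item The points of $L_\bot$ are minimal, and every point of $L$ dominates one of them.
\end{itemize}
The \emph{depth} of $L$ is the supremum of the cardinalities of finite chains in $L\setminus L_\bot$.
The \emph{order complex} $|L|$ is the set of Borel probability measures on $L$
whose support is a chain, with the topology of weak convergence.
\end{definition}

The map $x\mapsto\top_x$ is not required to be continuous.
The depth is at most one if and only if
every point of $L\setminus L_\bot$ is the greatest element of its fibre.

\begin{lemma}\label{complex}
The space $|L|$ is a $\G$-space with proper anchor map and contractible fibres.
The map $l\mapsto\delta_l$ identifies $L_\bot$ with a closed invariant subset of $|L|$,
and the anchor map sends $|L|\setminus L_\bot$ onto $\{x\mid\top_x\notin L_\bot\}$.
\end{lemma}
\begin{proof}
The space $|L|$ is separable and metrizable.
Recall that $\mu_k\to\mu$ if and only if $\liminf\mu_k(O)\geq\mu(O)$ for all open sets $O$.
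Each $\mu\in|L|$ is carried by a single fibre.
The criterion shows that the resulting anchor map is continuous
and that open bisections act continuously.
It also shows that, if $\mu_k\to\mu$, every point of $\supp\mu$
is a limit of points of $\supp\mu_k$.
Since the order is closed, having a chain as support is a closed condition.
So for compact $F\subset\G^{(0)}$ the part of $|L|$ over $F$ is closed in
the compact space of probability measures on $q^{-1}(F)$.
Thus the anchor map is proper and $|L|$ is locally compact.

For $\mu\in|L|_x$ and $t\in[0,1]$, the measure
\begin{equation}\label{star}
\mu_t=(1-t)\mu+t\delta_{\top_x}
\end{equation}
is again in $|L|_x$. This contracts $|L|_x$.
The assertion about $L_\bot$ is clear,
and if $\top_x\in L_\bot$, then $L_x$ is a single point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subgroupoid situation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

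\begin{setting}\label{sub}
Let $\G$ be an \'etale groupoid with unit space $X$,
and let $\G'$ be an open subgroupoid containing $X$.
Put $\Delta=\G\setminus\G'$. The singular set is $S=r(\Delta)$.
\end{setting}

Let $\mathcal{E}$ be the disjoint union, over $x\in X$,
of the sets of equivalence relations on the countable set $\G^x$,
and let $q:\mathcal{E}\to X$ be the projection.
For an open bisection $U$ and $x\in r(U)$, let $xU$ be the element of $U$ with range $x$.
For open bisections $U,V$, let $[U,V]^+$ be the set of $P\in\mathcal{E}$ such that
$x=q(P)$ lies in $r(U)\cap r(V)$ and $(xU,xV)\in P$.
Define $[U,V]^-$ in the same way with $(xU,xV)\notin P$.
These sets generate a second countable Hausdorff topology on $\mathcal{E}$,
for which $q$ is continuous.

When $x_k\to x$ and $a\in\G^x$, we write $a_k=x_kU$ for an open bisection $U$ containing $a$.
For large $k$ this does not depend on $U$.
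Then $P_k\to P$ means that $x_k=q(P_k)$ tends to $x=q(P)$ and that, for all $a,b\in\G^x$,
\[
(a_k,b_k)\in P_k\iff(a,b)\in P\qquad\text{for large }k.
\]
A diagonal argument shows that $q$ is proper.
The groupoid $\G$ acts on $\mathcal{E}$ by left translation,
and this makes $\mathcal{E}$ a $\G$-space.

\begin{definition}
For $x\in X$ put
\[
\top_x=\{(a,b)\in\G^x\times\G^x\mid a^{-1}b\in\G'\},\qquad
\bot_x=\G^x\times\G^x.
\]
Let $L_\bot=\{\bot_x\mid x\in X\}$, and let $L$ be the closure of
$L_\bot\cup\{\top_x\mid x\in X\}$ in $\mathcal{E}$.
We write $P\leq P'$ if $q(P)=q(P')$ and $P\supset P'$.
\end{definition}

\begin{lemma}
$L$ is an ordered $\G$-space, $L_\bot$ is equivariantly homeomorphic to $X$,
and $\top_x\notin L_\bot$ if and only if $x\in S$.
\end{lemma}
\begin{proof}
We have $g\top_{s(g)}=\top_{r(g)}$ and $g\bot_{s(g)}=\bot_{r(g)}$, so $L$ is invariant.
The order is closed and invariant, and $x\mapsto\bot_x$ is a continuous section.
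Suppose that $\top_{x_k}\to P\in L_x$ and $a^{-1}b\in\G'$.
Since $\G'$ is open, $a_k^{-1}b_k\in\G'$ for large $k$, and so $(a,b)\in P$.
Hence $\top_x$ is the greatest element of $L_x$. The rest is immediate.
\end{proof}

Recall from \cite[Definition 3.2]{Ma22} that the inclusion is \emph{regular}
if $r:\Delta\to S$ is open for the final topology on $S$.
Equivalently, as in \cite[Remark 3.3]{Ma22}:
\begin{itemize}
\item[(R)] if a sequence in $\Delta$ with ranges $x_k$ converges to a point of $\Delta\cap\G^x$,
then for every $h\in\Delta\cap\G^x$ one has $h_k\in\Delta$ for large $k$.
\end{itemize}

\begin{proposition}\label{regsub}
The inclusion is regular if and only if $L$ has depth at most one.
In that case $g\mapsto\top_{r(g)}$ is continuous on $\Delta$.
\end{proposition}
\begin{proof}
Assume (R). Let $g_k\to g$ in $\Delta$, with ranges $x_k\to x$.
We claim that $\top_{x_k}\to\top_x$.
As $\G'$ is open, we only have to show that $a^{-1}b\in\Delta$
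implies $a_k^{-1}b_k\in\Delta$ for large $k$.
One of $a,b$ lies in $\Delta$, say $a$.
By (R), $a_k\in\Delta$ for large $k$.
Applying (R) to $a_k^{-1}\to a^{-1}$ and $h=a^{-1}b$ proves the claim.

Now let $P\in L_x\setminus L_\bot$.
Then $P=\lim\top_{x_k}$ for some $x_k\to x$, and $(x,g)\notin P$ for some $g\in\G^x$.
So $g\in\Delta$ and $g_k\in\Delta$ for large $k$. The claim gives $P=\top_x$.

Conversely, suppose that the depth is at most one, and let $g_k\to g$ in $\Delta$ as above.
A cluster point of $(\top_{x_k})_k$ does not contain $(x,g)$, so it equals $\top_x$.
Since $q$ is proper, $\top_{x_k}\to\top_x$. This implies (R).
\end{proof}

For $\mu\in|L|_x$ and $a,b\in\G^x$, write
\[
a\sim_\mu b\quad\text{if}\quad\mu(\{P\in L_x\mid(a,b)\in P\})>0.
\]

\begin{lemma}\label{sim}
\begin{enumerate}
\item $\sim_\mu$ is an equivalence relation containing $\top_x$,
and $a\sim_\mu b$ implies $ga\sim_{g\mu}gb$ whenever $s(g)=x$.
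\item The condition $a\sim_\mu b$ is open in $|L|\times_X\G\times_X\G$.
\item With the notation \eqref{star}, $\sim_{\mu_t}$ equals $\sim_\mu$ for $t<1$
and equals $\top_x$ for $t=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $\{P\in\supp\mu\mid(a,b)\in P\}$ and $\{P\in\supp\mu\mid(b,c)\in P\}$
are initial segments of a chain, so one contains the other.
If both have positive measure, so does their intersection.
This proves transitivity.
The rest of (1), and (3), follow because every $P\in L_x$ contains $\top_x$.
Assertion (2) holds because $\mu\mapsto\mu(L\cap[U,V]^+)$ is lower semicontinuous.
\end{proof}

\begin{definition}
We put
\[
\D=\{(\mu,g)\in\G\ltimes|L|\ \mid\ r(g)\sim_\mu g\},\qquad
\K=\D\,|\,(|L|\setminus L_\bot).
\]
\end{definition}

By Lemma \ref{sim}, $\D$ is an open subgroupoid of $\G\ltimes|L|$ containing $\G'\ltimes|L|$.
Its reduction to the closed invariant set $L_\bot$ is $\G$.
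By Lemma \ref{complex}, $\K$ is an \'etale groupoid whose unit space maps onto $S$.

\begin{theorem}\label{LESsub}
Let $\G'\subset\G$ be as in Setting \ref{sub}.
Then $H_n(\G/\G')\cong H_{n-1}(\K)$ for all $n$, and there is an exact sequence
\[
\cdots\to H_n(\K)\to H_n(\G')\xrightarrow{\kappa_*}H_n(\G)\to H_{n-1}(\K)\to\cdots.
\]
\end{theorem}
\begin{proof}
Let $j$ be the composition
\[
\C(\G')\xrightarrow{\ q^*\ }\C(\G'\ltimes|L|)\longrightarrow\C(\D).
\]
The first map is a quasi-isomorphism by Lemma \ref{complex} and Lemma \ref{basic} (2).
For the second we use Lemma \ref{basic} (3).
Take $\xi=(g_1,\dots,g_n)\in\G^{(n)}$, and put $x=a_0=r(g_1)$ and $a_i=g_1\cdots g_i$.
Then $(\mu,\xi)$ lies in $\D^{(n)}$ if and only if $a_0,\dots,a_n$ are all $\sim_\mu$-equivalent.
The fibre of $\D^{(n)}\setminus(\G'\ltimes|L|)^{(n)}$ over $\xi$
is empty if $\xi\in\G'^{(n)}$.
Otherwise it is $|L|_x\setminus F_\xi$, where
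\[
F_\xi=\{\mu\in|L|_x\mid a_0,\dots,a_n\text{ are not all $\sim_\mu$-equivalent}\}.
\]
This set is closed, and it contains $\delta_{\top_x}$ because $\xi\notin\G'^{(n)}$.
By Lemma \ref{sim} (3) it is preserved by the contraction \eqref{star}.
So $F_\xi$ and $|L|_x$ are both compact and contractible,
and $H^*_c(|L|_x\setminus F_\xi)=0$.
Hence $j$ is a quasi-isomorphism.

Let $\rho:\C(\D)\to\C(\G)$ be the restriction to $L_\bot$. Then $\rho\circ j=\kappa$.
Therefore the mapping cone of $\kappa$ is quasi-isomorphic to that of $\rho$.
By Lemma \ref{basic} (1), the latter is quasi-isomorphic to $\C(\K)$ shifted by one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Factor groupoid situation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{setting}\label{factor}
Let $\G$ and $\G'$ be \'etale groupoids with unit spaces $X$ and $X'$.
Let $\pi:\G\to\G'$ be a continuous homomorphism such that
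$\pi:X\to X'$ is a proper surjection and
$\pi:\G^x\to\G'^{\pi(x)}$ is bijective for all $x\in X$.
The singular set is $S=\{x'\in X'\mid\#\pi^{-1}(x')>1\}$.
\end{setting}

This contains \cite[Setting 4.13]{Ma22}.
The map $g\mapsto(r(g),\pi(g))$ is a continuous bijection
between spaces that are \'etale over $X$, and hence a homeomorphism.
So $X$ is a $\G'$-space and $\G=\G'\ltimes X$.
We fix a metric on $X$ and give the set of non-empty compact subsets of $X$
the Hausdorff metric $d_{\mathrm H}$.
The resulting topology is the Vietoris topology, so it does not depend on the metric.

\begin{definition}
Put $\top_{x'}=\pi^{-1}(x')$ and $L_\bot=\{\{x\}\mid x\in X\}$.
Let $L$ be the closure of $L_\bot\cup\{\top_{x'}\mid x'\in X'\}$, ordered by inclusion.
\end{definition}

\begin{lemma}
$L$ is an ordered $\G'$-space, $L_\bot$ is equivariantly homeomorphic to $X$,
and $\top_{x'}\notin L_\bot$ if and only if $x'\in S$.
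\end{lemma}
\begin{proof}
A limit of subsets of fibres lies in a single fibre.
This defines a continuous map $q:L\to X'$ and shows that $\top_{x'}$ is greatest in $L_{x'}$.
The map $q$ is proper, because $\pi$ is proper and
the non-empty compact subsets of a compact space form a compact space.
An open bisection of $\G'$ acts on $X$ by a homeomorphism between open sets
that preserves fibres, so it acts continuously on $L$.
Inclusion is a closed relation, and the rest is immediate.
\end{proof}

Recall from \cite[Definition 4.1 and Lemma 4.15]{Ma22} that $\pi$ is \emph{regular}
if, for every $\varepsilon>0$, every $x'\in X'$ has a neighbourhood in which each $y'$ satisfies
$d_{\mathrm H}(\top_{x'},\top_{y'})<\varepsilon$ or $\operatorname{diam}\top_{y'}<\varepsilon$.

\begin{proposition}\label{regfactor}
The map $\pi$ is regular if and only if $L$ has depth at most one.
\end{proposition}
\begin{proof}
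Let $\pi$ be regular and $l=\lim\top_{y'_k}\in L_{x'}$.
For every $\varepsilon>0$ we have $d_{\mathrm H}(\top_{x'},l)\leq\varepsilon$
or $\operatorname{diam}l\leq\varepsilon$.
So $l$ is $\top_{x'}$ or a singleton.
If $\pi$ is not regular, there are $\varepsilon>0$ and $y'_k\to x'$
for which both inequalities in the definition fail.
A cluster point of $(\top_{y'_k})_k$ is then neither $\top_{x'}$ nor a singleton.
\end{proof}

\begin{definition}
We put $\D=\G'\ltimes|L|$ and $\K=\G'\ltimes(|L|\setminus L_\bot)$.
\end{definition}

Again $\D|L_\bot=\G$, and the unit space of $\K$ maps onto $S$.

\begin{theorem}\label{LESfactor}
Let $\pi:\G\to\G'$ be as in Setting \ref{factor}.
Then $H_n(\G/\G')\cong H_{n-1}(\K)$ for all $n$, and there is an exact sequence
\[
\cdots\to H_n(\K)\to H_n(\G')\xrightarrow{\pi^*}H_n(\G)\to H_{n-1}(\K)\to\cdots.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{complex} and Lemma \ref{basic} (2),
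$j=q^*:\C(\G')\to\C(\D)$ is a quasi-isomorphism.
Its composition with the restriction to $L_\bot=X$ is $\pi^*$.
We conclude as in Theorem \ref{LESsub}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to tame pairs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on a \emph{pair} $(\G,\G')$ is as in Setting \ref{sub} or Setting \ref{factor}.
Let $\B$ be $\G$ in the first case and $\G'$ in the second,
so that $L$ is an ordered $\B$-space.
The \emph{depth} of the pair is that of $L$.
It is less than $N$ if each $\G^x$ consists of at most $N$ cosets of $\G'$,
or if $\pi$ is at most $N$-to-one.
We call a pair \emph{tame} if $S=\B^{(0)}$ and, according to the situation,
$\G'$ is clopen in $\G$ or $\pi:X\to X'$ is open.

\subsection{The spectral sequence}

\begin{definition}\label{Hp}
For $p\geq0$ we define $\B$-spaces
\begin{align*}
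L_p&=\{l=(l_0,\dots,l_p)\in L^{p+1}\mid l_0\notin L_\bot,\ l_0<\dots<l_p\},\\
Y_p&=\{(b,l)\in L_\bot\times L_p\mid b\leq l_0\}.
\end{align*}
In the subgroupoid situation, where $Y_p=L_p$, we put
\[
\H_p=\B\ltimes L_p,\qquad\H'_p=\{(l,g)\in\H_p\mid(r(g),g)\in l_0\}.
\]
In the factor groupoid situation we put $\H_p=\B\ltimes Y_p$ and $\H'_p=\B\ltimes L_p$.
\end{definition}

The space $L_p$ lies over $S$, and it is non-empty exactly when $p$ is less than the depth.

\begin{lemma}\label{tame}
\begin{enumerate}
\item Each $(\H_p,\H'_p)$ is a tame pair.
\item If $(\G,\G')$ is tame, then its depth is at most one and $(\H_0,\H'_0)\cong(\G,\G')$.
\item For a regular pair in the settings of \cite{Ma22},
$(\H_0,\H'_0)$ is the pair denoted there by $(\H,\H')$ or $(\G_\pi,\G'_\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In the subgroupoid situation, $\H'_p$ is clopen by the definition of the topology of $\mathcal{E}$.
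In the factor groupoid situation, $Y_p\to L_p$ is a proper surjection.
It is open because every point of a Hausdorff limit of sets is a limit of points of those sets.
In both cases every unit is singular, since $l_0\notin L_\bot$.

(2) For a tame pair the section $x\mapsto\top_x$ is continuous and misses $L_\bot$.
Its image is closed, so it is a homeomorphism onto $L_0$.

(3) By Propositions \ref{regsub} and \ref{regfactor}, $q:L_0\to S$ is bijective,
so the groupoids agree algebraically.
An \'etale topology on a reduction that is finer than the relative topology
is determined by its restriction to the units.
So it suffices to compare unit spaces.
In the factor groupoid situation, the topologies of $L_0$ and $Y_0$
are those of \cite[Definition 4.1]{Ma22}.
In the subgroupoid situation, Proposition \ref{regsub} shows that
$g\mapsto(\top_{r(g)},g)$ is a homeomorphism from $\Delta$ onto $\H_0\setminus\H'_0$.
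Thus in both $\H_0$ and $\H$, the set $\Delta$ is open and has its original topology.
Both unit spaces therefore carry the final topology of $r:\Delta\to S$.
\end{proof}

The \emph{mapping cone} $\Cone(\G,\G')$ of a pair is the following groupoid.
In the subgroupoid situation it is the open subgroupoid
$(\G\times(0,1))\cup(\G'\times\{1\})$ of $\G\times(0,1]$.
In the factor groupoid situation it is $\G'\ltimes M$, where $M$ is obtained from
$X\times(0,1]$ by collapsing each set $\pi^{-1}(x')\times\{1\}$ to a point.

Let $O_p$ be the set of $\mu\in|L|$ whose support has more than $p$ points outside $L_\bot$.
These sets are open and invariant.
A chain contains at most one point of $L_\bot$, and so $O_0=|L|\setminus L_\bot$.
Put $D_p=O_p\setminus O_{p+1}$.

\begin{lemma}\label{strata}
For every $p\geq0$ we have $\K|D_p\cong\Cone(\H_p,\H'_p)\times\R^p$.
In particular, $\K\cong\Cone(\H_0,\H'_0)$ for a regular pair.
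\end{lemma}
\begin{proof}
Let $\overline Y_p$ be the space of all tuples $b\leq l_0\leq\dots\leq l_p$ with $b\in L_\bot$.
Let $\Sigma^p$ be the standard $p$-simplex and $\Sigma^p_\circ\cong\R^p$ its interior.
The equivariant map
\[
\Phi:\overline Y_p\times[0,1]\times\Sigma^p\to|L|,\qquad
\Phi(b,l,t,\tau)=(1-t)\delta_b+t\sum_{i=0}^p\tau_i\delta_{l_i},
\]
is continuous. It is proper, because its domain is proper over $\B^{(0)}$.
Its image contains $D_p$, and $\Phi^{-1}(D_p)=Y_p\times(0,1]\times\Sigma^p_\circ$.
So $\Phi$ restricts to a proper surjection, hence a quotient map, from this set onto $D_p$.
Two distinct points of it have the same image exactly when
$t=1$ for both and they differ only in $b$.
This proves the lemma in the factor groupoid situation.

In the subgroupoid situation $b$ is determined by $l$,
so $D_p\cong L_p\times(0,1]\times\Sigma^p_\circ$.
For $\mu=\Phi(b,l,t,\tau)\in D_p$, the relation $\sim_\mu$ is the coarsest one in $\supp\mu$.
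This is $b$ if $t<1$ and $l_0$ if $t=1$, as required.
\end{proof}

\begin{theorem}\label{SS}
For a pair of finite depth $d$ there is a convergent spectral sequence,
concentrated in the columns $0\leq p<d$,
\[
E^1_{-p,m}=H_m(\H_p/\H'_p)\ \Longrightarrow\ H_{m-p}(\G/\G').
\]
\end{theorem}
\begin{proof}
By Lemma \ref{tame} (1), (2) and Lemma \ref{strata},
the groupoid that Sections 3 and 4 attach to the pair $(\H_p,\H'_p)$ is its mapping cone.
Applying Theorem \ref{LESsub} or \ref{LESfactor} to this pair,
and using Lemma \ref{strata} and Lemma \ref{basic} (4), we get
\[
H_{n-1}(\K|D_p)\cong H_{n+p-1}(\Cone(\H_p,\H'_p))\cong H_{n+p}(\H_p/\H'_p).
\]
Since $O_d$ is empty, the subcomplexes $\C(\K|O_p)$ form a finite filtration of $\C(\K)$.
By Lemma \ref{basic} (1), the successive quotients are quasi-isomorphic to $\C(\K|D_p)$.
As $H_{n-1}(\K)\cong H_n(\G/\G')$, the spectral sequence of this filtration is the one we want.
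\end{proof}

\begin{corollary}
For every regular pair, $H_*(\G/\G')\cong H_*(\H_0/\H'_0)$.
\end{corollary}

By Lemma \ref{tame} (3), this extends \cite[Theorems 3.11 and 4.20]{Ma22}
to groupoids that need not be Hausdorff or totally disconnected.

\subsection{Totally disconnected groupoids}

In this subsection $\G$ and $\G'$ are Hausdorff and totally disconnected.
Then so are $L$, $\H_p$ and $\H'_p$.
The depth may be infinite. We put
\[
\cQ=\M(\G)/\M(\G'),\qquad\cQ^p=\M(\H_p)/\M(\H'_p).
\]

\begin{lemma}\label{poset}
Let $T\to W$ be a proper surjection of totally disconnected locally compact Hausdorff spaces.
Let $T$ carry a closed partial order that compares only points of the same fibre,
and suppose that the fibre over each $w\in W$ has a greatest element $\top_w$.
Let $T_p$ be the space of chains $t_0<\dots<t_p$. Then
\[
0\to C_c(W,A)\to C_c(T_0,A)\xrightarrow{\delta}C_c(T_1,A)\xrightarrow{\delta}\cdots
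\]
is exact, where the first map is the pullback and
\[
\delta f(t_0,\dots,t_{p+1})=\sum_i(-1)^if(t_0,\dots,\widehat{t_i},\dots,t_{p+1}).
\]
\end{lemma}
\begin{proof}
Let $\overline T_p$ be the space of chains $t_0\leq\dots\leq t_p$. It is proper over $W$.
Since $A$ is discrete, $C_c(T_p,A)$ is the group of functions in $C_c(\overline T_p,A)$
that vanish on chains with a repetition.
The formula for $\delta$ preserves this condition, so $\delta$ is well defined, and $\delta^2=0$.
The pullback is injective. We regard it as $\delta$ in degree $-1$, with $T_{-1}=W$.

Let $f\in C_c(T_p,A)$ with $p\geq0$ and $\delta f=0$. Fix $w\in W$.
On the fibre over $w$ put
\[
h(t_0,\dots,t_{p-1})=(-1)^pf(t_0,\dots,t_{p-1},\top_w).
\]
This function is continuous and vanishes on chains with a repetition.
The identity $\delta f(t_0,\dots,t_p,\top_w)=0$ says that $\delta h=f$ over $w$.
Extend $h$ to $h_w\in C_c(T_{p-1},A)$.
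The image in $W$ of the support of $f-\delta h_w$ is compact and misses $w$,
so $f=\delta h_w$ over a compact open neighbourhood of $w$.
Cover the image of $\supp f$ by finitely many such neighbourhoods, and make them disjoint.
Since $\delta$ commutes with multiplication by characteristic functions of clopen subsets of $W$,
the corresponding pieces of the $h_w$ add up to a preimage of $f$.
\end{proof}

\begin{theorem}\label{resolution}
For every pair of totally disconnected Hausdorff groupoids
there is an exact sequence of chain complexes
\[
0\to\cQ\to\cQ^0\xrightarrow{\delta}\cQ^1\xrightarrow{\delta}\cQ^2\to\cdots.
\]
Hence $H_*(\G/\G')$ is the homology of the direct sum total complex of $(\cQ^p_n)_{p,n}$,
with $\cQ^p_n$ in degree $n-p$.
If $A\neq0$, then $\cQ\to\cQ^0$ is an isomorphism if and only if the pair is regular.
\end{theorem}
\begin{proof}
Define $L_p^+$, $Y_p^+$, $\H_p^+$ and $\H_p'^+$ as in Definition \ref{Hp},
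but allowing $l_0\in L_\bot$.
Over the closed invariant set $L_p^+\setminus L_p$ the two groupoids coincide, and therefore
\[
\cQ^p=\M(\H_p^+)/\M(\H_p'^+).
\]
Omitting one entry is a proper equivariant map between spaces of non-strict chains.
So the formula of Lemma \ref{poset} defines chain maps $\delta$
on the complexes $\M(\B\ltimes L_p^+)$ and $\M(\B\ltimes Y_p^+)$.
Fix a degree $n$.

In the subgroupoid situation, let $W=\G^{(n)}\setminus\G'^{(n)}$.
With the notation of the proof of Theorem \ref{LESsub},
let $T$ be the set of $(P,\xi)\in L\times_X\G^{(n)}$ such that
$a_0,\dots,a_n$ are not all $P$-equivalent.
This set is closed, and it is stable under increasing $P$.
Hence $T\to W$ satisfies the hypotheses of Lemma \ref{poset},
and $T_p=(\H_p^+)^{(n)}\setminus(\H_p'^+)^{(n)}$.
Thus $\cQ_n=C_c(W,A)$ and $\cQ^p_n=C_c(T_p,A)$.
The quotient maps onto these groups are restrictions of functions,
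so they commute with $\delta$.
Lemma \ref{poset} now gives the exact sequence.

In the factor groupoid situation, apply Lemma \ref{poset} to
$(\H_0'^+)^{(n)}\to\G'^{(n)}$ and to $(\H_0^+)^{(n)}\to\G^{(n)}$.
For the second map we use that the set of $l\in L$ containing a given $x\in X$
has the greatest element $\top_{\pi(x)}$.
We obtain exact sequences
\[
0\to\M(\G')\to\M(\H_0'^+)\to\M(\H_1'^+)\to\cdots,
\]
\[
0\to\M(\G)\to\M(\H_0^+)\to\M(\H_1^+)\to\cdots.
\]
Pullback embeds the first into the second. The quotient is exact, and it is the required sequence.

The statement on the total complex follows by filtering by $n$, as in Lemma \ref{basic}.

If the pair is regular, then $\cQ^1=0$.
Otherwise there is $(l_0,l_1)\in L_1$, and we show that $\delta\neq0$ on $\cQ^0$.
In the subgroupoid situation, take $g$ with $r(g)=q(l_0)$ and $(r(g),g)\notin l_0$.
Then $\delta f\neq0$ for any $f\in\cQ^0_1$ with $f(l_0,g)\neq f(l_1,g)$.
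In the factor groupoid situation, take distinct points $x,y\in l_0$.
Choose $f\in C_c(Y_0,A)$ that is non-zero at $(\{x\},l_1)$ and zero at
$(\{y\},l_1)$, $(\{x\},l_0)$ and $(\{y\},l_0)$.
Then $\delta f$ is not constant on the fibre over $(l_0,l_1)$, so its class is non-zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$K$-theory}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\B$ is Hausdorff and amenable, and $\B^{(0)}$ has finite covering dimension.
All groupoids below are then amenable, so their full and reduced $C^*$-algebras agree.
The first lemma is a standard Mayer--Vietoris argument.

\begin{lemma}\label{fibrewise}
Let $T$ be a finite-dimensional second countable locally compact Hausdorff space.
If $E$ is a $C_0(T)$-algebra with $K_*(E_t)=0$ for all $t\in T$, then $K_*(E)=0$.
\end{lemma}
\begin{proof}
We use induction on $\dim T$.
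The algebra $E$ is the direct limit of the ideals $E_V$ over relatively compact open sets $V$,
and $E_{\overline V}/E_V=E_{\partial V}$. So we may assume that $T$ is compact.
Let $e\in K_*(E)$. By continuity of $K$-theory, $T$ is covered by open sets $U_1,\dots,U_m$
such that $e$ vanishes on $\overline{U_i}$ and $\dim\partial U_i<\dim T$.
Put $Z=\bigcup_i\partial U_i$.
By induction, $K_*(E_F)=0$ for all closed $F\subset Z$.
The set $T\setminus Z$ is a disjoint union of open sets $W_i\subset U_i$,
and $\partial W_i\subset Z$.
So the inclusions of $\bigoplus_iE_{W_i}$ into $E$ and into $\bigoplus_iE_{\overline{W_i}}$
both induce isomorphisms on $K$-theory.
Hence restriction to the sets $\overline{W_i}$ is injective on $K_*(E)$, and $e=0$.
\end{proof}

\begin{lemma}\label{descent}
Let $\phi:E'\to E$ be an equivariant homomorphism of separable $\B$-$C^*$-algebras.
Suppose that each $\phi_x$, $x\in\B^{(0)}$, is a homotopy equivalence,
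equivariantly for the isotropy group at $x$.
Then $\phi\rtimes\B$ induces an isomorphism on $K$-theory.
\end{lemma}
\begin{proof}
Let $N$ be the mapping cone of $\phi$. We must show that $K_*(N\rtimes\B)=0$.
By Tu's theorem \cite{Tu}, there are a proper $\B$-space $Z$ and
a separable $(\B\ltimes Z)$-$C^*$-algebra $J$ that is $KK^{\B}$-equivalent to $C_0(\B^{(0)})$.
So we may replace $N$ by $J\otimes_{\B^{(0)}}N$.

Let $z\in Z$ and let $F$ be its finite stabilizer.
Then $F$ acts through bisections of $\B$ on an open neighbourhood $U$ of $q(z)$,
and $z$ has an $F$-invariant open neighbourhood $V\subset q^{-1}(U)$
with $(\B\ltimes Z)|V=F\ltimes V$; see the slice theorem in \cite{BP}.
Every $F$-invariant open subset of $V$ has the same property,
and the saturations of countably many such sets cover $Z$.
By Morita equivalence, the Mayer--Vietoris sequence and continuity,
it suffices to prove that $(J_V\otimes_UN_U)\rtimes F$ has trivial $K$-theory.
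This is a $C_0(U/F)$-algebra, and $U/F$ is finite-dimensional.
Its fibre over the orbit of $x$ is Morita equivalent to $((J_V)_x\otimes N_x)\rtimes F_x$.
That algebra is the mapping cone of the homotopy equivalence
$(\mathrm{id}\otimes\phi_x)\rtimes F_x$, so Lemma \ref{fibrewise} applies.
\end{proof}

We write $K_*(C^*(\G');C^*(\G))$ for the relative $K$-groups of \cite{Pu21},
that is, the $K$-groups of the mapping cone of $C^*(\G')\to C^*(\G)$.

\begin{theorem}\label{Ktheory}
Under the assumptions of this section,
\[
K_*(C^*(\G');C^*(\G))\cong K_*(C^*(\K)).
\]
If the pair is regular, these groups are isomorphic to $K_*(C^*(\H'_0);C^*(\H_0))$.
\end{theorem}
\begin{proof}
We have an extension $0\to C^*(\K)\to C^*(\D)\to C^*(\G)\to0$.
Pullback, followed in the subgroupoid situation by extension by zero,
defines $j:C^*(\G')\to C^*(\D)$, and $j$ lifts the map $C^*(\G')\to C^*(\G)$.
So the first assertion follows once $j$ induces an isomorphism on $K$-theory.
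The second then follows from Lemma \ref{strata},
since $C^*(\Cone(\H_0,\H'_0))$ is the mapping cone of $C^*(\H'_0)\to C^*(\H_0)$.

In the factor groupoid situation, apply Lemma \ref{descent} to $C_0(X')\to C_0(|L|)$.
The contraction \eqref{star} is equivariant for the isotropy group.

In the subgroupoid situation, consider the \'etale equivalence relations
\[
R'=\{(a,b)\in\G\times_X\G\mid a^{-1}b\in\G'\},\qquad
R=\{(\mu,a,b)\mid a\sim_\mu b\}
\]
on $\G$ and on $|L|\times_X\G$, where fibre products are taken along $r$.
Left translation makes $C^*(R')$ and $C^*(R)$ into $\G$-$C^*$-algebras.
The formula $\phi(f)(\mu,a,b)=f(a,b)$, with $f$ extended by zero,
defines an equivariant homomorphism $\phi:C^*(R')\to C^*(R)$.
The crossed products are the $C^*$-algebras of the semidirect products
$\G\ltimes R'$ and $\G\ltimes R$.
The reductions of these groupoids to the full open sets of units given by $a\in X$
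are $\G'$ and $\D$.
So $C^*(\G')$ and $C^*(\D)$ are full hereditary subalgebras of the crossed products,
and $\phi\rtimes\G$ restricts to $j$.

The fibre $C^*(R)_x$ is the closure of $C_c(R_x)$ in the algebra of
continuous functions from $|L|_x$ to the compact operators on $\ell^2(\G^x)$.
By Lemma \ref{sim} (3), $h_t(f)(\mu)=f(\mu_t)$ defines a homotopy of endomorphisms of $C^*(R)_x$,
equivariant for the isotropy group.
Evaluation at $\delta_{\top_x}$ is an equivariant left inverse $\epsilon$ of $\phi_x$,
and we have $h_0=\mathrm{id}$ and $h_1=\phi_x\circ\epsilon$.
So Lemma \ref{descent} applies again.
\end{proof}

For the groupoids considered here, the second assertion gives an excision isomorphism
as in \cite{Pu21} with no further hypothesis, such as finite index.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples: the singular set does not suffice}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

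From now on $A=\Z$.
Let $\Gamma=\Z^2$, with standard generators $u$ and $v$,
act on $\Omega=\{0,1,2\}^{\Z^2}$ by shifts.
Define $y\in\Omega$ by $y(0,0)=2$ and, at all other sites,
$y(i,j)=0$ for $i<0$ and $y(i,j)=1$ for $i\geq0$.
Let $\bar0$ and $\bar1$ be the constant configurations, and put
\[
F=\{u^ny\mid n\in\Z\}\cup\{\bar0,\bar1\},\qquad S=\Gamma y\cup\{\bar0,\bar1\}.
\]
The set $F$ is compact and is the two-point compactification of $\Z$.
As a $\Z[u^{\pm1}]$-module, $C(F,\Z)$ is the direct sum of the constants
and a free module generated by a half-line.
So its group of coinvariants $C(F,\Z)_u$ is $\Z^2$.

\begin{example}\label{ex1}
Let $\G=\Gamma\ltimes\Omega$.
Let $\G'$ consist of the arrows $(z,u^mv^n)$ such that
$v^{-j}z\notin F$ whenever $\min(0,n)\leq j<\max(0,n)$.
This is an open subgroupoid with singular set $S$.
\end{example}

\begin{example}\label{ex2}
Let $Y=\Z\times F$, with $u(j,z)=(j,uz)$ and $v(j,z)=(j+1,z)$,
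and let $Y\cup\{\infty\}$ be its one-point compactification. Put
\[
X=(\Omega\times\{\infty\})\cup\{(v^jz,(j,z))\mid(j,z)\in Y\}
\subset\Omega\times(Y\cup\{\infty\}).
\]
This set is closed and invariant.
The first projection gives a factor map from $\G=\Gamma\ltimes X$ to $\G'=\Gamma\ltimes\Omega$
with singular set $S$.
\end{example}

\begin{proposition}\label{counter}
In either example, let $\H$ and $\H'$ be the restrictions of $\G$ and $\G'$ over $S$.
Give them any \'etale topologies that are finer than the relative ones
and make $(\H,\H')$ a pair. Then $H_*(\H/\H')\not\cong H_*(\G/\G')$.
\end{proposition}
\begin{proof}
The group $\Gamma$ acts by homeomorphisms for the new locally compact topology on $S$.
We claim that this topology is discrete.
The points of $\Gamma y$ are isolated, because the position of the symbol $2$ determines them.
Let $N$ be a compact neighbourhood of $\bar0$ that does not contain $\bar1$. Then $N$ is open.
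For $\gamma\in\Gamma$, the symmetric difference of $N$ and $\gamma N$
is compact and consists of isolated points, so it is finite.
Since $\Z^2$ has one end, $N\cap\Gamma y$ is finite or cofinite in $\Gamma y$.
It is not cofinite, because $N$ is closed in $\Omega$ and does not contain $\bar1$.
So $\bar0$ is isolated, and likewise $\bar1$.
Thus $H_*(\H/\H')$ is the direct sum of the contributions of the three orbits.

Consider Example \ref{ex1}.
The free orbit splits into two $\H'$-orbits and contributes $\Z$ to $H_1(\H/\H')$.
Each fixed point contributes $\Gamma/\langle u\rangle\cong\Z$.
So $H_1(\H/\H')\cong\Z^3$.
On the other hand, $H_1(\G/\G')=\cQ_1/\partial\cQ_2$ is generated by the classes $[f,\gamma]$
of the functions $(z,\gamma)\mapsto f(z)$ on $\Omega\times\{\gamma\}$, for $f\in C(\Omega,\Z)$.
They satisfy
\[
[f,\gamma\gamma']=[f,\gamma]+[f\circ\gamma,\gamma'],\qquad[f,u]=0.
\]
So the classes $[f,v]$ generate, and $uv=vu$ gives $[f\circ u,v]=[f,v]$.
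Moreover $[f,v]$ depends only on $f|F$.
Hence $H_1(\G/\G')$ is a quotient of $C(F,\Z)_u\cong\Z^2$.

Consider Example \ref{ex2}.
We have $C(X,\Z)/C(\Omega,\Z)\cong C_c(Y,\Z)$,
so $H_0(\G/\G')\cong C(F,\Z)_u\cong\Z^2$.
In the new topology the fibres are compact, and so they keep their original topology.
The free orbit contributes the coinvariants of $\Z[\Gamma]$ to $H_0(\H/\H')$,
and each fixed point contributes those of $\Z[\Gamma/\langle u\rangle]$.
So $H_0(\H/\H')\cong\Z^3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples: cut-and-project groupoids}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proposition}\label{thin}
Let $\Gamma$ be a countable torsion-free group and
$\pi:X\to X'$ a proper equivariant surjection of $\Gamma$-spaces.
Let $c:X\to\{0,1\}$ be a continuous function whose translates separate the points of each fibre.
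Suppose that there is an integer $m$ such that, for every $x'\in X'$,
$c$ is non-constant on $\pi^{-1}(\gamma^{-1}x')$ for at most $m$ elements $\gamma$.
Then
\[
\pi^*:H_n(\Gamma\ltimes X')\to H_n(\Gamma\ltimes X)
\]
is bijective for $n\geq1$ and injective for $n=0$.
\end{proposition}
\begin{proof}
Each fibre has at most $2^m$ points, so the depth is finite.
By Theorem \ref{SS}, it suffices to show that $H_n(\H_p/\H'_p)=0$ for all $n\geq1$ and all $p$.
For $l\in L_p$, let $\sigma(l)$ be the set of $\gamma$
such that $c$ is non-constant on $\gamma^{-1}l_0$.
It is non-empty and has at most $m$ elements, and $\sigma(\gamma l)=\gamma\sigma(l)$.
For each $\gamma$, the condition $\gamma\in\sigma(l)$ is clopen.
So the sets $\{\#\sigma\geq k\}$ form a finite filtration of $L_p$ by open invariant sets,
and $\sigma$ is locally constant on each stratum $\{\#\sigma=k\}$.
By Lemma \ref{basic} (1), we may treat one stratum at a time.

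A torsion-free group acts freely on the set of its non-empty finite subsets.
Hence the stratum has the form $\Gamma\times Z'$, and its preimage in $Y_p$ has the form
$\Gamma\times Z$, for a proper surjection $Z\to Z'$.
The complex $\C(\Gamma\ltimes(\Gamma\times Z))$ is the tensor product of $\A(Z)$
with the bar resolution of $\Z$ over $\Gamma$.
So its $n$th homology group is $H^{-n}_c(Z)$, naturally in $Z$.
This vanishes for $n\geq1$, and $H^0_c(Z')\to H^0_c(Z)$ is injective.
Therefore the relative groups vanish for $n\geq1$.
\end{proof}

Let $\Gamma\subset\R^N$ be a finitely generated dense subgroup,
and let the \emph{window} $W\subset\R^N$ be a non-empty compact set
that is the closure of its interior.
Let $X_W$ be the closure in $\R^N\times\{0,1\}^\Gamma$ of
\[
\{(z,(1_W(z+\gamma))_{\gamma\in\Gamma})\mid z\notin\partial W+\Gamma\}.
\]
We call $\Gamma\ltimes X_W$ the cut-and-project groupoid of $W$.
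The projection $X_W\to\R^N$ is proper and equivariant,
and it is surjective by Baire's theorem.
For polyhedral windows, its effect on tiling cohomology is studied in \cite{BKS}.

\begin{corollary}\label{window}
Suppose that the number of points in $\partial W\cap(z+\Gamma)$ is bounded as $z$ ranges over $\R^N$.
Then $H_n(\Gamma\ltimes X_W)\cong\bigwedge^{n+N}\Gamma$ for $n\geq1$,
and $\bigwedge^N\Gamma$ embeds in $H_0(\Gamma\ltimes X_W)$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{thin}, with $c$ the coordinate at $0\in\Gamma$.
It is constant on the fibres over points outside $\partial W$.
The cohomology $H^*_c(\R^N)$ is a single copy of $\Z$ in degree $N$, with trivial action.
Hence $H_n(\Gamma\ltimes\R^N)\cong H_{n+N}(\Gamma)\cong\bigwedge^{n+N}\Gamma$.
\end{proof}

\begin{example}
Let $\zeta$ be a primitive fifth or eighth root of unity and
$\Gamma=\Z[\zeta]\subset\mathbb{C}=\R^2$.
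These are the groups of rank four behind the Penrose and octagonal examples
of \cite[Section 6]{Ma22}.
Let $W$ be a closed disc of any radius $\rho>0$.

The factor map $X_W\to\R^2$ is not regular.
Indeed, let $\partial W$ cross a translate $\partial W+\gamma$ transversally at $z$,
and approach $z$ along $\partial W$ from inside $W+\gamma$.
A limit of the fibres has at least two points, but it is not the whole fibre over $z$.

We check the hypothesis of Corollary \ref{window}.
Suppose that a circle of radius $\rho$ contains three points of $\Gamma$.
Then its centre $w$ and the number $\rho^2$ lie in $\Q(\zeta)$.
Let $\theta$ be an automorphism of $\Q(\zeta)$ other than the identity and complex conjugation.
Every point $\gamma\in\Gamma$ of the circle satisfies
$|\theta(\gamma)-\theta(w)|^2=\theta(\rho^2)$.
So the difference $\eta$ of two such points satisfies
$|\eta|\leq2\rho$ and $|\theta(\eta)|^2\leq4\theta(\rho^2)$.
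Since $\{(\eta,\theta(\eta))\mid\eta\in\Gamma\}$ is a lattice in $\mathbb{C}^2$,
this confines $\eta$ to a finite set that does not depend on the circle.
Consequently
\[
H_n(\Gamma\ltimes X_W)\cong
\begin{cases}\Z^4&n=1\\ \Z&n=2\\ 0&n\geq3,\end{cases}
\]
whereas $H_1\cong\Z^5$ for both hyperplane groupoids in \cite{Ma22}.
\end{example}

\end{document}
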